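\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sph}{\mathbb S}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\Ein}{\mathsf{Ein}}
\newcommand{\Pho}{\mathsf{Pho}^\times}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\mathrm T}
\newcommand{\V}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fib}{\mathbb F}
\newcommand{\Tor}{\mathscr T}
\newcommand{\p}{\mathfrak p}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\re}{\operatorname{Re}}
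\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Uniformization and Rigidity for Cyclic $\G$-Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davalo and Evans built geometric structures on closed 5-manifolds fibering over a surface, modeled on the flag manifolds $\Ein^{2,3}$ and $\Pho$ of the split real group $\G$. They start from two families of cyclic Higgs bundles, the $\beta$-bundles and the $\alpha$-bundles, and for the second family they require a Hodge bundle. We construct such a structure for every polystable $\alpha$-bundle. For both families, we prove that the developing map is a diffeomorphism onto the Tits metric thickening domain, and that the limit set lies in an invariant transverse 3-sphere whose thickenings partition the flag manifold.

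We then prove that on each family the holonomy determines both the Riemann surface and the Higgs bundle. This makes the known infinitesimal rigidity global, and extends Labourie's uniqueness theorem from the $\G$-Hitchin component to all components of both families. The proof compares areas by means of an equivariant retraction of the symmetric space onto the minimal surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. Hitchin representations of $\pi_1S$ share two properties with Fuchsian ones. They are holonomies of closed manifolds, obtained as quotients of domains in flag manifolds \cite{GW12,KLP18}. In rank two, each of them also singles out one conformal structure on $S$, that of its unique equivariant minimal surface \cite{Lab17}. Cyclic Higgs bundles in Slodowy slices give many further representations with good geometry \cite{Fil21,Zha25,BD25,BDL26}, and one would like to know whether both properties persist for them.

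\subsubsection*{Our focus}
We answer this question for the two families of $\G$-Higgs bundles studied by Davalo and Evans \cite{DE25}. They are attached to the short simple root $\beta$ and the long simple root $\alpha$. The corresponding flag manifolds are the space $\F_\beta=\Ein^{2,3}$ of null lines in $\R^{3,4}$ and the space $\F_\alpha=\Pho$ of planes on which the cross product vanishes. The main theorems of \cite{DE25} produce a closed $(\G,\F_\sigma)$-manifold $M\to S$ from each polystable $\beta$-bundle outside one degenerate component, and from each polystable $\alpha$-bundle that is a Hodge bundle.

\subsubsection*{Strategy}
A $\sigma$-bundle on a Riemann surface $\Sigma$ splits $\R^{3,4}$, over each point of $\tS$, into a Frenet frame $\mathscr L\oplus T\oplus N\oplus B$. We keep only the 3-plane $\mathscr L\oplus B$ when $\sigma=\beta$, and only $\mathscr L\oplus T$ when $\sigma=\alpha$. The stabilizer of this 3-plane is a copy of $\mathrm{SO}(2,2)$. It preserves a circle in $\F_\sigma$ and a codimension two submanifold of the symmetric space $\X$ of $\G$. Moving the circle over $\tS$ gives the geometric structure, and moving the submanifold gives rigidity. Part of the Higgs field lies in $\mathfrak{so}(2,2)$ and moves neither object, which keeps the computations short.

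\subsection{Main Results}

\subsubsection{Using Higgs Bundles}
A cyclic $\G$-Higgs bundle $(\V,\Phi)$ on $\Sigma$ is determined by line bundles $\cL_1,\cL_2$ and holomorphic sections
\[ \beta\in H^0(\cL_1^{-1}\K),\qquad \alpha\in H^0(\cL_1\cL_2^{-1}\K),\qquad \delta\in H^0(\cL_2\cL_3\K),\qquad\text{where }\cL_3=\cL_1\cL_2. \]
For $\sigma\in\{\alpha,\beta\}$, it is a \emph{$\sigma$-bundle} if the section $\sigma$ has no zeros. As in \cite{DE25}, we write $\mathcal B=\cL_3$ for $\beta$-bundles and $\mathcal T=\cL_1$ for $\alpha$-bundles. A polystable bundle has a holonomy $\rho:\pi_1S\to\G$. If $\rho$ is $P_\sigma$-Anosov, $\Omega_\rho\subset\F_\sigma$ denotes its Tits metric thickening domain. Developing maps are defined on the $\pi_1S$-cover $\overline M$ of $M$.

\begin{mainthm}[Geometric Structures for $\beta$-Bundles]\label{thm:A}
Let $(\V,\Phi)$ be a polystable $\beta$-bundle whose section $\delta$ vanishes somewhere. Then $\rho$ is $P_\beta$-Anosov, and the developing map $\overline M\to\Ein^{2,3}$ of \cite{DE25} is a diffeomorphism onto $\Omega_\rho$. Moreover, $M$ is diffeomorphic to $Y\times\RP^2$, where $Y\to S$ is the circle bundle of $\mathcal B$.
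\end{mainthm}

The hypothesis cannot be weakened, since $\rho$ is not $P_\beta$-Anosov when $\delta$ has no zeros \cite[\S4.2]{DE25}. In \cite{DE25}, the developing map is identified for Hitchin representations only. For the long root, we need no hypothesis beyond polystability.

\begin{mainthm}[Geometric Structures for $\alpha$-Bundles]\label{thm:B}
Let $(\V,\Phi)$ be any polystable $\alpha$-bundle. Its Frenet frame defines a closed $(\G,\Pho)$-manifold $M\to S$, with fiber $\RP^2\times\sph^1$ and descended holonomy $\rho$, whose developing map is a diffeomorphism onto $\Omega_\rho$. Moreover, $M$ is diffeomorphic to $Y\times\RP^2$, where $Y\to S$ is the circle bundle of $\mathcal T^3\K^2$.
\end{mainthm}

The Anosov property of $\alpha$-bundles, which gives meaning to $\Omega_\rho$ here, is due to Bronstein, Davalo and Li \cite{BDL26}. Theorems \ref{thm:A} and \ref{thm:B} both come from the following picture.

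\begin{mainthm}[Invariant Transverse Spheres]\label{thm:C}
In the setting of Theorem \ref{thm:A} or \ref{thm:B}, the limit set $\Lambda$ lies in a $\rho$-invariant transverse topological 3-sphere $\mathcal S\subset\F_\sigma$. The thickenings of the points of $\mathcal S$ partition $\F_\sigma$, and $\rho(\pi_1S)\backslash(\mathcal S\setminus\Lambda)$ is the circle bundle $Y$.
\end{mainthm}

These constructions use a Riemann surface and a Higgs bundle. Our principal result says that $\rho$ remembers both. It covers every degree, the strictly polystable bundles, and the $\beta$-bundles excluded from Theorem \ref{thm:A}.

\begin{mainthm}[Global Rigidity]\label{thm:D}
Let $\sigma\in\{\alpha,\beta\}$. Suppose that two polystable $\sigma$-bundles, on Riemann surface structures $\Sigma$ and $\Sigma'$ on $S$, have conjugate holonomies. Then $\Sigma=\Sigma'$ in Teichm\"uller space, and the two Higgs bundles are isomorphic.
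\end{mainthm}

\subsubsection{Using Equivariant Minimal Surfaces}
The harmonic map $f:\tS\to\X$ of a $\sigma$-bundle is a minimal immersion. Every equivariant minimal surface of a $\G$-Hitchin representation arises in this way, so Theorem \ref{thm:D} contains the uniqueness theorem of \cite{Lab17} for $\G$. We deduce it from the next statement, in which each surface carries the conformal metric giving the section $\sigma$ norm one.

\begin{mainthm}[Retraction onto the Minimal Surface]\label{thm:E}
For each polystable $\sigma$-bundle there is a smooth $\rho$-equivariant Lipschitz map $\pi:\X\to\tS$ with $\pi\circ f=\mathrm{id}$ and the following property. If $f':\tS'\to\X$ is the harmonic map of any polystable $\sigma$-bundle, then $|\mathrm{Jac}(\pi\circ f')|\le1$, with equality only where $d(\pi\circ f')$ is an isometry.
\end{mainthm}

\subsection{Techniques and Related Work}

\subsubsection{Rigidity}
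Infinitesimal rigidity of cyclic surfaces originates in \cite{Lab17}. It was extended by Nie \cite{Nie24}, Collier--Toulisse \cite{CT24}, Collier--Toulisse--Wentworth \cite{CTW25} and Li--Zhang \cite{LZ26}. As a consequence, the holonomy map is an immersion at stable points when $\Sigma$ varies; see \cite[\S3.2]{DE25}, and \cite{BDL26} for minimal Slodowy slices in complex groups. Labourie passes from an immersion to a bijection because his slice has the dimension of the Hitchin component. The other components of $\sigma$-bundles have positive codimension, so that argument is not available. Our proof does not use infinitesimal rigidity.

\subsubsection{The Anosov property}
Bronstein, Davalo and Li \cite{BDL26} use nested cones to prove the Anosov property on the restricted minimal Slodowy slice of every complex simple group except $E_8$. We reprove the case of $\alpha$-bundles by their method, because we need to locate the limit set. Our proof that distinct circles are transverse adapts the gradient argument of Filip \cite{Fil21}, also used by Zhang \cite{Zha25}.

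A sequel \cite{DE26} to \cite{DE25} is announced there, and described in \cite{BDL26}, as using nested cones to prove the Anosov property and identify the developing images for many $\sigma$-bundles. We have not seen it, and we claim no priority for the cases of Theorems \ref{thm:A} and \ref{thm:B} that it covers. For $\beta$-bundles we do not use nested cones. We extend the $J$-holomorphic curve to a complete spacelike 4-manifold in $\mathbb H^{4,2}$, which is an entire graph as in \cite{CTT19}, and study its boundary in the spirit of \cite{DGK18}. Transverse 3-spheres in $\G$-flag manifolds were constructed as orbits of a compact group by Evans and Riestenberg \cite{ER25}.

\subsubsection{Scope}
The fibers in Theorem \ref{thm:B} are not the bases of pencils that \cite{DE25} uses for $\alpha$-Hodge bundles, and we do not compare the two fibrations. Theorem \ref{thm:D} does not exclude other equivariant minimal surfaces that do not come from $\sigma$-bundles.

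\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:prelim} fixes coordinates for $\G$ and recalls thickenings.
\item Section \ref{sec:higgs} proves maximum principles and a criterion for circles of flags to fill a 3-sphere.
\item Sections \ref{sec:ein} and \ref{sec:pho} prove Theorems \ref{thm:A} and \ref{thm:B}, each with its half of Theorem \ref{thm:C}.
\item Section \ref{sec:rigid} proves Theorems \ref{thm:D} and \ref{thm:E}. From Sections \ref{sec:ein} and \ref{sec:pho}, it uses only Lemma \ref{lem:graph}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section collects the facts on $\G$ that we need, in coordinates suited to our computations. See \cite[\S2]{DE25} for background.

\subsection{The Group $\G$}
Write vectors of $\R^{3,4}$ as $Z=(x,t,n,b)\in\R\oplus\C^3$, and call the four summands $\mathscr L,T,N,B$. Let $\|\cdot\|$ be the standard Euclidean norm, and put
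\[ q(Z)=x^2-|t|^2+|n|^2-|b|^2. \]
In the model complex cross product basis of \cite[\S2.1.2]{DE25}, this is the vector $xe_0+\sqrt2\re(ite_1+ne_2+be_3)$. The multiplication table there gives the following components for $Z''=Z\times Z'$:
\begin{equation}\label{eq:cross}
\begin{aligned}
x''&=\im(b\bar b'+n\bar n'-t\bar t'), & t''&=-i(xt'-x't+b\bar n'-b'\bar n),\\
n''&=-i(xn'-x'n+b\bar t'-b'\bar t), & b''&=i(xb'-x'b+nt'-n't).
\end{aligned}
\end{equation}
The group $\G$ is the automorphism group of $\times$. It preserves $q$ and contains the compact torus $\Tor$ of maps $(x,t,n,b)\mapsto(x,\theta_1t,\theta_2n,\theta_1\theta_2b)$, with $|\theta_1|=|\theta_2|=1$.

\subsection{The Symmetric Space}\label{sec:sym}
We view $\X$ as the space of positive 3-planes closed under $\times$. The basepoint is $U_0=\mathscr L\oplus N$, with stabilizer $K$, and $\p=\T_{U_0}\X$ is the space of derivations that are symmetric for $\|\cdot\|$. For $w\in\C$, it contains
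\begin{equation}\label{eq:A}
\begin{gathered}
A_\alpha(w)Z=(0,\,wn,\,\bar wt,\,0),\qquad A_\delta(w)Z=(0,\,0,\,w\bar b,\,w\bar n),\\
A_\beta(w)Z=(2\re(wt),\,2\bar wx,\,wb,\,\bar wn).
\end{gathered}
\end{equation}
We normalize the metric of $\X$ by $|A|^2=\frac14\mathrm{tr}(A^2)$, so that $|A_\alpha(w)|=|w|$.

The compact positive roots of $\Tor$ are $\alpha+\beta$ and $\alpha+3\beta$. The noncompact ones are $\alpha$, $\beta$, $\eta=\alpha+2\beta$ and $\delta=2\alpha+3\beta$. Accordingly, $\p=\p_\alpha\oplus\p_\beta\oplus\p_\eta\oplus\p_\delta$ is an orthogonal sum of planes. For a suitable $K$-invariant Hermitian product, there are unit root vectors with
\begin{equation}\label{eq:rootvectors}
A_\alpha(w)=wE_{-\alpha}+\bar wE_\alpha,\quad A_\beta(w)=\sqrt3\,(wE_{-\beta}+\bar wE_\beta),\quad A_\delta(w)=wE_\delta+\bar wE_{-\delta}.
\end{equation}
Since $\eta\pm\alpha$ are not roots, $[\p_\alpha,\p_\eta]=0$.

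\subsection{Anosov Representations \& Thickenings}\label{sec:anosov}
Two flags in $\F_\sigma$ are \emph{transverse} if $q$ pairs them nondegenerately. A subset is transverse if any two distinct points of it are. By \cite{GGKW17,KLP17}, a representation $\rho$ is $P_\sigma$-Anosov if and only if there is a continuous equivariant map $\xi:\partial\pi_1S\to\F_\sigma$, sending distinct points to transverse flags, with the following property:
\begin{equation}\label{eq:dyn}
\gamma_j^{\pm1}\to\zeta_\pm\quad\Longrightarrow\quad \rho(\gamma_j)\to\xi(\zeta_+)\text{ locally uniformly on flags transverse to }\xi(\zeta_-).
\end{equation}
The image of $\xi$ is the limit set $\Lambda$. Being $P_\beta$-Anosov, respectively $P_\alpha$-Anosov, is the same as being $1$-Anosov, respectively $2$-Anosov, in $\mathsf{SL}(7,\R)$.

For a null vector $Z\ne0$, the annihilator $\Ann(Z)=\{Z'\mid Z\times Z'=0\}$ is an isotropic 3-plane, and hence a graph over $U_0$. By \cite[\S4.3, \S5.2]{DE25}, the $\frac\pi2$-Tits thickenings are
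\[ K_{[Z]}=\mathbb P\Ann(Z)\subset\Ein^{2,3},\qquad K_\omega=\{\omega'\in\Pho\mid\omega\cap\omega'\ne0\}. \]
We set $\Omega_\rho=\F_\sigma\setminus\bigcup_{F\in\Lambda}K_F$. Orthogonal projection to $U_0$ makes $\Ein^{2,3}$ and $\Pho$ into smooth $\sph^3$-bundles over $\mathbb P(U_0)\cong\Gr_2(U_0)\cong\RP^2$ \cite[\S4.1, \S5.1]{DE25}. The next lemma is essentially contained in the same sections.

\begin{lemma}[Thickenings are Sections]\label{lem:section}
Each thickening meets each fiber of $\F_\sigma\to\RP^2$ in exactly one point, which depends continuously on the flag and the fiber. Transverse flags have disjoint thickenings.
\end{lemma}

\begin{proof}
For $\sigma=\beta$, the first claim says that $\Ann(Z)$ is a graph. For $\sigma=\alpha$, let $W\in\Gr_2(U_0)$ and choose $0\ne Z\in\omega$ projecting into $W$. The plane of $\Ann(Z)$ over $W$ is the only annihilator photon over $W$ that contains $Z$. Either $Z$ is unique up to scale, or this plane is $\omega$ for every choice of $Z$. Continuity holds because the relation $F'\in K_F$ is closed and $\F_\sigma$ is compact.

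If $\Ann(Z)\cap\Ann(Z')$ contains $Z''\ne0$, then $Z,Z'\in\Ann(Z'')$ are orthogonal. If an annihilator photon contains nonzero vectors $Z\in\omega$ and $Z'\in\omega'$, then $\Ann(Z')$ contains $Z$ and $\omega'$, so $Z\perp\omega'$.
\end{proof}

\section{Cyclic $\G$-Higgs Bundles}\label{sec:higgs}

In this section, we write the flat connection in the Frenet frame and bound its coefficients. We then reduce Theorem \ref{thm:C} to a transversality statement.

\subsection{Equivariant Frenet Frames}\label{sec:frames}
Let $(\V,\Phi)$ be a polystable $\sigma$-bundle. It has a harmonic metric $h$ that is diagonal in the line bundle splitting \cite{CT24}, \cite[\S3.2]{DE25}. This reduces the flat bundle $\tS\times\R^{3,4}$ equivariantly to $\Tor$, and the Chern connection $\nabla^h$ preserves the reduction. Thus a fixed vector $Z\in\R^{3,4}$ has coordinates $(x,t,n,b)$ at each $p\in\tS$, defined up to $\Tor$, and a norm $\|Z\|_p$. The coordinates $t,n,b$ are sections of $\cL_1,\cL_2,\cL_3$. The harmonic map is $f(p)=\mathscr L_p\oplus N_p$.

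Let $g$ be the conformal metric for which $\|\sigma\|=1$, called the projected metric in \cite{DE25}. A holomorphic section of constant norm of a line bundle is parallel, so $\sigma$ is parallel. Put $\Psi=-(\Phi+\Phi^*)$. In a $\nabla^h$-parallel frame along a curve of velocity $w\in\T_p\tS\cong\C$, the coordinates of a fixed vector satisfy
\begin{equation}\label{eq:flat}
\dot Z=\Psi(w)Z,\qquad \Psi(w)=A_\alpha(\alpha w)+A_\beta(\beta w)+A_\delta(\delta w).
\end{equation}
Here $\alpha,\beta,\delta$ denote complex numbers whose moduli are $\|\alpha\|,\|\beta\|,\|\delta\|$, and we always choose the frame so that $\sigma=1$. In this frame, $df(w)=-\Psi(w)$.

The frames at $p$ carry any $\Tor$-invariant subset $\Fib$ of a $\G$-space to a subset $\Fib_p$. We set
\[ \overline M(\Fib)=\{(p,F)\mid F\in\Fib_p\},\qquad M(\Fib)=\pi_1S\backslash\overline M(\Fib),\qquad \dev(p,F)=F. \]
Suppose that $\Fib$ is a codimension two submanifold. By \eqref{eq:flat}, $\dev$ is a local diffeomorphism exactly when no vector field $\Psi(w)$ with $w\ne0$ is tangent to $\Fib$ at any point.

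\subsection{Hitchin's Equations}
With the normalizations of the Laplacian $\Delta$ and curvature $\kappa_g$ used in \cite[\S3.2.2]{DE25}, the following hold away from the zeros of the sections:
\begin{equation}\label{eq:hitchin}
\begin{aligned}
\Delta\log\|\alpha\|^2&=2\|\alpha\|^2-3\|\beta\|^2-\|\delta\|^2+\kappa_g,\\
\Delta\log\|\beta\|^2&=2\|\beta\|^2-\|\alpha\|^2+\kappa_g,\\
\Delta\log\|\delta\|^2&=2\|\delta\|^2-\|\alpha\|^2+\kappa_g.
\end{aligned}
\end{equation}

\begin{lemma}[Maximum Principle for $\beta$-Bundles, {\cite[\S4.2]{DE25}}]\label{lem:maxbeta}
A polystable $\beta$-bundle has $\|\delta\|\le1$, $\|\alpha\|^2\le2$ and $\kappa_g\le0$. If $\delta$ vanishes somewhere, then $\|\delta\|<1$.
\end{lemma}

\begin{proof}
Here $\kappa_g=\|\alpha\|^2-2$. Apply the strong maximum principle to $\Delta\log\|\delta\|^2=2\|\delta\|^2-2$. Then evaluate $\Delta\log\|\alpha\|^2=3\|\alpha\|^2-5-\|\delta\|^2$ at a maximum of $\|\alpha\|$.
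\end{proof}

For $\alpha$-bundles we need two estimates. The first is the curvature bound of \cite{BDL26}. The second is sharper, and is the one required for rigidity.

\begin{lemma}[Maximum Principle for $\alpha$-Bundles]\label{lem:maxalpha}
A polystable $\alpha$-bundle satisfies:
\begin{enumerate}
\item $\tau:=3\|\beta\|^2+\|\delta\|^2<2$, and so $\kappa_g=\tau-2<0$;
\item $\|\delta\|\le1$ and $3\|\beta\|\le\sqrt2+\sqrt{1-\|\delta\|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\|\beta\|$ and $d=\|\delta\|^2$. By \eqref{eq:hitchin}, $\kappa_g=\tau-2$ and
\begin{equation}\label{eq:toda}
\Delta\log r^2=5r^2+d-3,\qquad \Delta\log d=3r^2+3d-3.
\end{equation}

(1) The function $\log\tau$ is convex in $(\log r^2,\log d)$. Hence, where $\tau>0$,
\[ \Delta\log\tau\ \ge\ \frac{15r^4+6r^2d+3d^2}{\tau}-3=\frac32\tau+\frac{3(r^2-d)^2}{2\tau}-3\ \ge\ \frac32(\tau-2). \]
By the strong maximum principle, $\tau<2$ or $\tau\equiv2$. Gauss--Bonnet excludes the latter.

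(2) By \eqref{eq:toda} and the strong maximum principle, either $d<1$ everywhere, or $d\equiv1$ and $r\equiv0$. The claim is clear in the second case. In the first, put $e=\sqrt{1-d}>0$ and suppose that the maximum of $3r-e$ exceeds $\sqrt2$. Then $r>0$ at a maximum point. The function $3r$ is convex in $\log r^2$, and $-e$ is convex in $\log d$. So at that point
\[ 0\ \ge\ \tfrac23e\,\Delta(3r-e)\ \ge\ P(r,e):=er(5r^2-2-e^2)+(1-e^2)(r^2-e^2). \]
This remains valid if $d=0$ there, because $-e$ then has a local minimum. Now
\[ P(r,e)/r^2=5er+(1-e^2)-e(2+e^2)/r-e^2(1-e^2)/r^2 \]
is strictly increasing in $r$. With $y=\sqrt2e$, expanding gives
\[ P\Big(\frac{\sqrt2+e}3,\,e\Big)=\frac{(y-1)^2(5y^2+10y+6)}{27}\ge0. \]
Since $r>(\sqrt2+e)/3$, we get $P(r,e)>0$, a contradiction.
\end{proof}

\subsection{Moving Circles of Flags}

\begin{definition}
For $|\mu|=1$, let $y_\mu=(1,0,0,\mu)$ and $\omega_\mu=\{(0,0,n,\mu\bar n)\mid n\in\C\}$. The \textbf{model circle} $c\subset\F_\sigma$ is $\{[y_\mu]\}$ if $\sigma=\beta$ and $\{\omega_\mu\}$ if $\sigma=\alpha$. The \textbf{model fiber} is $\Fib_\sigma=\bigcup_{F\in c}K_F$.
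\end{definition}

Formula \eqref{eq:cross} shows that $\omega_\mu\in\Pho$. Both circles are transverse and $\Tor$-invariant. The torus multiplies $\mu$ by $\theta_1\theta_2$ if $\sigma=\beta$, and by $\theta_1\theta_2^2$ if $\sigma=\alpha$. So $Y:=M(c)$ is the circle bundle of $\cL_3=\mathcal B$, respectively of $\cL_2\cL_3=\mathcal T^3\K^2$.

\begin{proposition}[Filling Criterion]\label{prop:fill}
Suppose that $\rho$ is $P_\sigma$-Anosov, that $\Lambda$ and the circles $c_p$ are pairwise disjoint, and that their union $\mathcal S$ is transverse. Then the conclusions of Theorem \ref{thm:C} hold, and $\dev:\overline M(\Fib_\sigma)\to\Omega_\rho$ is a homeomorphism.
\end{proposition}

\begin{proof}
We first show that $\mathcal S$ is compact. Let $F_j\in c_{p_j}$, with $p_j$ leaving every compact set. Choose $\gamma_j\in\pi_1S$ such that $\gamma_j^{-1}p_j$ stays bounded. The flags $\rho(\gamma_j)^{-1}F_j$ lie in a compact set of flags transverse to $\Lambda$. By \eqref{eq:dyn}, the sequence $F_j$ accumulates only on $\Lambda$.

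Fix a fiber $\sph^3$ of $\F_\sigma\to\RP^2$ and let $\iota(F)=K_F\cap\sph^3$. By Lemma \ref{lem:section}, $\iota:\mathcal S\to\sph^3$ is continuous and injective. The set $\iota(\mathcal S\setminus\Lambda)$ is the image of the 3-manifold $\overline M(c)$ under a continuous injection. By invariance of domain, it is open and homeomorphic to $\overline M(c)$. By compactness of $\mathcal S$, it is closed in $\sph^3\setminus\iota(\Lambda)$. The complement of an embedded circle in $\sph^3$ is connected, so $\iota$ is onto, and is therefore a homeomorphism.

The fiber was arbitrary, so the thickenings of points of $\mathcal S$ partition $\F_\sigma$. Hence $\dev$ is a continuous bijection onto $\Omega_\rho$. Lemma \ref{lem:section} identifies $\Fib_\sigma$ with $c\times\RP^2$, so $\overline M(\Fib_\sigma)$ is a topological 5-manifold, and invariance of domain applies again.
\end{proof}

\begin{lemma}[Topology of the Total Space]\label{lem:top}
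Let $\mathscr U=\mathscr L\oplus N\to S$. As a circle bundle over $\mathbb P(\mathscr U)$, the space $M(\Fib_\sigma)$ is topologically isomorphic to $Y\times_S\mathbb P(\mathscr U)$. The latter is diffeomorphic to $Y\times\RP^2$.
\end{lemma}

\begin{proof}
The identification $\Fib_\sigma\cong c\times\mathbb P(U_0)$ is $\Tor$-equivariant, which gives the first claim. The class $w_2(\mathscr U)$ is $\deg\cL_2$ modulo $2$. This equals the Euler number of $Y$ modulo $2$, because $\cL_2=\mathcal B\K^{-1}$, respectively $\cL_2=\mathcal T\K$. So the pullback of $\mathscr U$ to $Y$ comes from an $\mathrm{SU}(2)$-bundle, and such a bundle over a 3-manifold is trivial.
\end{proof}

\begin{remark}
Lemma \ref{lem:top} differs from \cite{DE25} in two details. The line bundle for $\sigma=\alpha$ is written there as $\mathcal T^3\K^3$, which is $\cL_2\cL_3\K$. The fiber for $\sigma=\beta$ is called $\Ein^{2,1}$. It has the same double cover $\sph^2\times\sph^1$, but \eqref{eq:param} below shows that the deck involution acts trivially on the circle factor.
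\end{remark}

\section{$(\G,\Ein^{2,3})$-Geometric Structures}\label{sec:ein}

In this section, $(\V,\Phi)$ is a polystable $\beta$-bundle. We fill each circle $c_p$ with a hyperbolic plane and obtain $\mathcal S$ as the boundary of the resulting 4-manifold. We then deform $\Fib_\beta$ to the fiber used in \cite{DE25}.

\subsection{A Complete Spacelike 4-Manifold}
Let $\cH$ be the total space of $B\to\tS$. Map it to the quadric $\{q=1\}$ by sending $b\in B_p$ to the vector $Z$ whose coordinates at $p$ are $(\sqrt{1+|b|^2},0,0,b)$. We say that $Z$ \emph{lies over} $p$.

\begin{lemma}[Entire Graph]\label{lem:graph}
The form $-q$ induces a complete Riemannian metric on $\cH$, and $-q(\dot Z)\ge4|\dot p|_g^2$. For every positive 3-plane $U$, the orthogonal projection $\cH\to U^\perp$ is a diffeomorphism. In particular, $\cH$ is properly embedded and meets $U$ transversally in exactly one point.
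\end{lemma}

\begin{proof}
Let $w=\dot p$ and $x=\sqrt{1+|b|^2}$. In a parallel frame, \eqref{eq:flat} shows that the velocity of $Z$ in $\R^{3,4}$ is
\begin{equation}\label{eq:vel}
(\dot x,\ -2x\bar w,\ -(b+\delta\bar b)w,\ \dot b).
\end{equation}
We have $|b+\delta\bar b|\le2|b|$ by Lemma \ref{lem:maxbeta}, and $|\dot x|\le|b||\dot b|/x$. Therefore
\[ -q(\dot Z)\ge4|w|^2+\frac{|\dot b|^2}{1+|b|^2}, \]
and the right side is a complete metric. The projection to the Euclidean space $(U^\perp,-q)$ does not decrease lengths. So it is a covering map, and hence a diffeomorphism.
\end{proof}

Let $\cC$ be the set of nonzero vectors in the closure of the cone $\R_{>0}\cH$, and let $\partial\cC$ be its subset of null vectors. Then $\cC=\R_{>0}\cH\sqcup\partial\cC$. The set $\partial\cC$ contains the vectors $y_\mu(p)$, that is, the vectors $y_\mu$ of the frames at $p$.

\begin{lemma}\label{lem:cone}
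The cone $\cC$ has the following properties.
\begin{enumerate}
\item $q\ge0$ on $\cC\times\cC$. A nonzero null vector that pairs nonnegatively with $\partial\cC$ belongs to $\partial\cC$.
\item Suppose that $Z\in\cC$ has $t=0$ at $p$. Then $n=0$ and $x\ge|b|$ at $p$. If $Z$ is a limit of positive multiples of points $Z_j\in\cH$ lying over $o_j$, then $o_j\to p$.
\item There is $\epsilon>0$ such that $x\ge\epsilon\|Z\|_p$ at $p$, for all $Z\in\cC$ and $p\in\tS$. If $Z\in\cH$ lies over $o$ and $d(o,p)\ge1$, then also $|t|\ge\epsilon\|Z\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two orthogonal points of $\cH$ would lie in a common positive 3-plane, contrary to Lemma \ref{lem:graph}. So $q>0$ on the connected set $\cH\times\cH$. Next, scale a null vector to the form $u+v$, with $u\in U_0$ and $v\in U_0^\perp$ of norm one. Since $\cH$ is an entire graph, $\partial\cC$ contains some $u'+v$. If $q(u+v,u'+v)=q(u,u')-1\ge0$, then $u=u'$.

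(2) Pairing $Z$ with the vectors $y_\mu(p)$ gives $x\ge|b|$. If $Z$ is null, this forces $n=0$. If $Z\in\cH$, then $Z$ has the same projection to $T_p\oplus B_p$ as a point of $\cH$ over $p$, so it is that point. In both cases $n=0$ and $x>0$.

Write $x_Z$ for the function on $\tS$ given by the first coordinate of $Z$. By \eqref{eq:flat},
\[ dx_Z(w)=2\re(wt),\qquad \mathrm{Hess}\,x_Z(w,w)=4x|w|^2+2\re(\alpha w^2n). \]
So $p$ is a nondegenerate minimum of $x_Z$, and the functions $x_{Z_j}$ have critical points converging to $p$. We have just seen that the only critical point of $x_{Z_j}$ is $o_j$.

(3) The set of $(p,Z)\in\tS\times\cC$ with $\|Z\|_p=1$ is compact modulo $\pi_1S$. By (1), $x_Z\ge0$. A zero of $x_Z$ would be a critical point, where $x>0$ by (2). So $x_Z>0$, and compactness gives the first bound. If the second bound failed, a convergent sequence of counterexamples would contradict the last assertion of (2).
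\end{proof}

\subsection{The Limit Set}

\begin{theorem}[Transverse Sphere for $\beta$-Bundles]\label{thm:betasphere}
If $\delta$ vanishes somewhere, then $\rho$ is $P_\beta$-Anosov and the hypotheses of Proposition \ref{prop:fill} hold.
\end{theorem}

\begin{proof}
The surface $(\tS,g)$ is nonpositively curved and Gromov hyperbolic, with boundary $\partial\pi_1S$.

\medskip\noindent\textbf{Step 1: Growth along geodesics.}
Let $Z\in\cH$ lie over $o$. By Lemma \ref{lem:cone}(3), the function $\log x_Z$ is bounded below and $2/\epsilon$-Lipschitz, and its gradient has norm at least $2\epsilon$ outside the ball $B(o,1)$. Its descending gradient lines therefore reach this ball, and until then they are uniform quasi-geodesics. The Morse lemma gives a constant $C$, independent of $Z$, such that
\begin{equation}\label{eq:growth}
\log x_Z(p')-\log x_Z(p)\ge2\epsilon\,d(p,p')-C\qquad\text{whenever $p$ is on the geodesic from $p'$ to $o$.}
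\end{equation}
Passing to limits, every $Z\in\partial\cC$ satisfies \eqref{eq:growth} for some $o\in\tS\cup\partial\pi_1S$, and $[Z]\in c_o$ if $o\in\tS$. Each vector $y_\mu(o)$ satisfies \eqref{eq:growth} for $o$. The circles $c_o$ are pairwise disjoint by Lemma \ref{lem:cone}(2).

For $\zeta\in\partial\pi_1S$, let $\Lambda_\zeta$ be the set of $Z\in\cC$ that satisfy \eqref{eq:growth} for $o=\zeta$. It is nonempty, and the condition $Z\in\Lambda_\zeta$ is closed in $(\zeta,Z)$. For $Z\in\Lambda_\zeta$, both $x_Z(p)$ and $\|Z\|_p$ tend to $0$ along rays to $\zeta$. So the vectors of $\Lambda_\zeta$ are null and mutually orthogonal. Along rays to any other boundary point, $x_Z\to\infty$ by \eqref{eq:growth} and hyperbolicity. If $Z=y_\mu(o)$, then $x_Z\to\infty$ along all rays. Hence the cones over the circles $c_o$ and the sets $\Lambda_\zeta$ partition $\partial\cC$, and
\begin{equation}\label{eq:char}
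\Lambda_\zeta=\{Z\in\partial\cC\mid x_Z\to0\text{ along a ray to }\zeta\}.
\end{equation}

\medskip\noindent\textbf{Step 2: Transversality.}
Since $\|\delta\|<1$, formula \eqref{eq:vel} with $x=|b|=1$ shows that $(p,\mu)\mapsto y_\mu(p)$ is an immersion with negative definite tangent spaces. Suppose that $Z\in\partial\cC$ is orthogonal to $y=y_\mu(p)$. The function $q(Z,\cdot)$ is nonnegative on this 3-manifold and vanishes at $y$, so $Z$ is orthogonal to the tangent space at $y$. The orthogonal complement of that tangent space has signature $(3,1)$ and contains the orthogonal null vectors $Z$ and $y$. Hence $[Z]=[y]$.

Suppose next that $Z\in\Lambda_\zeta$ and $Z'\in\Lambda_{\zeta'}$ are orthogonal. Then $Z+Z'\in\partial\cC$ by Lemma \ref{lem:cone}(1). This vector is orthogonal to $Z$, so it lies over no circle, and belongs to some $\Lambda_{\zeta''}$. Both $x_Z$ and $x_{Z'}$ then tend to $0$ toward $\zeta''$, so $\zeta=\zeta''=\zeta'$.

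\medskip\noindent\textbf{Step 3: Each $\Lambda_\zeta$ is a single ray.}
Write $\asymp$ for equality up to a uniformly bounded factor. By Step 2 and compactness modulo $\pi_1S$, for $Z\in\Lambda_\zeta$ we have
\begin{equation}\label{eq:asymp}
q(Z,y_\mu(p))\asymp x_Z(p),\qquad q(Z,W)\asymp x_Z(p)\,x_W(p).
\end{equation}
In the first estimate $p$ is arbitrary. In the second, $W\in\Lambda_{\zeta'}$ and $p$ is on a geodesic from $\zeta'$ to $\zeta$.

Let $Z,Z'\in\Lambda_\zeta$. By the second estimate, $x_Z/x_{Z'}$ varies by a uniformly bounded factor along each complete geodesic ending at $\zeta$. These geodesics cover $\tS$, any two come within a uniform distance of each other, and $\log(x_Z/x_{Z'})$ is Lipschitz. So $x_Z/x_{Z'}$ has a positive lower bound on $\tS$. By \eqref{eq:asymp}, the null vector $Z-sZ'$ pairs nonnegatively with $\partial\cC$ for small $s>0$.

Take the largest $s$ with this property. If $Z-sZ'\ne0$, it lies in $\Lambda_\zeta$ by Lemma \ref{lem:cone}(1) and \eqref{eq:char}. The same argument applied to $Z-sZ'$ would then increase $s$. Hence $Z=sZ'$.

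\medskip\noindent\textbf{Step 4: Dynamics.}
The map $\xi(\zeta)=[\Lambda_\zeta]$ is equivariant and transverse, and it is continuous because its graph is closed. Let $\gamma_j^{\pm1}\to\zeta_\pm$, and let $R$ be any limit of the matrices $\rho(\gamma_j)/\|\rho(\gamma_j)\|$. By \eqref{eq:growth}, $R$ maps $\cH$ into $\xi(\zeta_+)$. By \eqref{eq:vel}, $\cH$ spans $\R^{3,4}$, so the image of $R$ is $\xi(\zeta_+)$. The $q$-adjoint of $R$ is a limit of multiples of $\rho(\gamma_j^{-1})$, so its image is $\xi(\zeta_-)$. Thus $\ker R=\xi(\zeta_-)^\perp$, and \eqref{eq:dyn} follows.
\end{proof}

\subsection{Comparison with Bases of Pencils}
For $1\le k\le2$, consider the $\Tor$-invariant set
\[ \Fib^k=\{[Z]\in\Ein^{2,3}\mid kxt+b\bar n=0\}. \]
Its points have the form
\begin{equation}\label{eq:param}
[x,\,-\mu\bar n,\,n,\,k\mu x],\qquad x^2+|n|^2=1,\qquad |\mu|^{-2}=1+(k^2-1)x^2.
\end{equation}
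By \eqref{eq:cross}, $\Ann(y_\mu)=\{(x,-\mu\bar n,n,\mu x)\}$, so $\Fib^1=\Fib_\beta$. The fiber of Davalo and Evans is the common zero set of the quadrics
\[ h(A_\beta(w)Z,Z)=2\re\big(w(2xt+b\bar n)\big),\qquad w\in\C, \]
by \cite[\S4.2.1]{DE25}. So their manifold is $M(\Fib^2)$.

\begin{proof}[Proof of Theorem \ref{thm:A}, and of Theorem \ref{thm:C} for $\sigma=\beta$]
By \eqref{eq:flat}, the derivative of $kxt+b\bar n$ along $\Psi(w)$ is $a\bar w+a'w$, where
\[ a=k|t|^2+2kx^2+|n|^2+|b|^2+\bar\delta b^2,\qquad a'=kt^2+\delta\bar n^2+\alpha(kxn+b\bar t). \]
At the point \eqref{eq:param}, we have $kxn+b\bar t=kxn(1-|\mu|^2)$ and $0\le1-|\mu|^2\le\frac12\sqrt{k^2-1}\,|x|\le|x|$. Lemma \ref{lem:maxbeta} then gives
\[ |a|-|a'|\ge(2-\sqrt2)kx^2+(1-|\delta|)(|n|^2+|b|^2)>0. \]
So $(k,p,F)\mapsto(k,F)$ is a local diffeomorphism from $\bigsqcup_k\overline M(\Fib^k)$ to $[1,2]\times\Ein^{2,3}$. The pullback of $\partial/\partial k$ is a $\pi_1S$-invariant vector field on a manifold with compact quotient. Its flow gives an equivariant diffeomorphism $\overline M(\Fib^1)\to\overline M(\Fib^2)$ that commutes with $\dev$. Theorem \ref{thm:betasphere}, Proposition \ref{prop:fill} and Lemma \ref{lem:top} now finish the proof, since \eqref{eq:param} makes the identification in Lemma \ref{lem:top} smooth.
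\end{proof}

\section{$(\G,\Pho)$-Geometric Structures}\label{sec:pho}

In this section, $(\V,\Phi)$ is a polystable $\alpha$-bundle. We verify the filling criterion and then smooth the fiber $\Fib_\alpha$ along the circle $c$.

\subsection{Transversality of the Circles}
For a null vector $Z$, define a function on $\tS$ by
\[ u_Z=|n|^2-|b|^2=|t|^2-x^2. \]
The vector $Z$ is orthogonal to $\omega_\mu$ exactly when $b=\mu\bar n$. So a photon $\omega$ is transverse to all of $c_p$ as soon as $u_Z(p)>0$ for every nonzero $Z\in\omega$.

\begin{lemma}[Distinct Circles]\label{lem:circles}
If $Z\in N_p\oplus B_p$ is null and nonzero, then $u_Z>0$ on $\tS\setminus\{p\}$.
\end{lemma}

\begin{proof}
Write $u=u_Z$. By \eqref{eq:flat}, $du(w)=2\re(\bar twn)$. Hence $|\nabla u|=2|t||n|\ge2u$ wherever $u\ge0$. At $p$ we have $x=t=0$, $\dot x=0$ and $\dot t=wn$ with $n\ne0$. So $p$ is a nondegenerate local minimum, with value $0$.

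For small $s>0$, the component of $\{u\le s\}$ containing $p$ is therefore a closed disk $D$, on which $u$ vanishes only at $p$. Flow $\partial D$ along $\nabla u/|\nabla u|^2$. The speed is at most $1/(2s)$, so the flow exists for all positive time. The union $O$ of $D$ and these flow lines is open. It is also closed, because $u|_O$ is proper. Hence $O=\tS$.
\end{proof}

\begin{lemma}[Nested Cones, cf.\ \cite{BDL26}]\label{lem:cones}
The representation $\rho$ is $P_\alpha$-Anosov, and $u_Z>0$ on $\tS$ for every nonzero vector $Z$ of a photon in $\Lambda$.
\end{lemma}

\begin{proof}
To a unit vector $w\in\T_p\tS$, attach the quadratic form $Q_w(Z)=2\re(\bar twn)-R^2$, where $R^2=x^2+|b|^2$. It has signature $(2,5)$. Along a geodesic we may take $w=1$ in a parallel frame, and \eqref{eq:flat} gives
\begin{align*}
\tfrac12\dot Q&=|t|^2+|n|^2-2x\re\big(\beta(t-n)\big)+\re\big((\bar t-\bar n)(\beta b+\delta\bar b)\big)\\
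&\ge|t|^2+|n|^2-\sqrt{2\tau}\,|t-n|\,R.
\end{align*}
Here we used $4|\beta|^2+(|\beta|+|\delta|)^2\le2\tau$. If $Q\ge0$, then $|t|^2+|n|^2\ge|t-n|^2+R^2\ge2|t-n|R$. By Lemma \ref{lem:maxalpha}(1), for $Z\ne0$ with $Q\ge0$ we obtain
\[ \tfrac12\dot Q\ge\big(1-\sqrt{\tau/2}\big)(|t|^2+|n|^2)>0. \]
So the cones $\{Q_w\ge0\}$ are strictly invariant under flat transport along the geodesic flow of the negatively curved metric $g$. By the cone criterion, the flat bundle over $\T^1S$ has a dominated splitting whose dominating summand has rank two and lies in the interior of the cones \cite{BG09}. This means that $\rho$ is $2$-Anosov, and the dominating summand at $w$ is the limit photon of the backward endpoint of $w$ \cite{BPS19}. Every boundary point is the backward endpoint of some $w\in\T^1_p\tS$, and $2u_Z(p)\ge Q_w(Z)$.
\end{proof}

Lemmas \ref{lem:circles} and \ref{lem:cones} verify the hypotheses of Proposition \ref{prop:fill}. This proves Theorem \ref{thm:C} for $\sigma=\alpha$.

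\subsection{Constructing the Geometric Structures}
Every null vector of $N\oplus B$ lies in some $\omega_\mu$, so $\Fib_\alpha=\{\omega\mid\omega\cap(N\oplus B)\ne0\}$.

\begin{lemma}[Smoothing the Fiber]\label{lem:smooth}
For small $\varepsilon>0$, there is a smooth $\Tor$-invariant circle subbundle $\Fib^\varepsilon$ of $\Pho\to\Gr_2(U_0)$ to which no $\Psi(w)$ with $w\ne0$ is anywhere tangent. It is the image of $\Fib_\alpha$ under a $\Tor$-equivariant, fiber preserving isotopy that moves points by $O(\varepsilon)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Away from $c$.} Let $Z=(0,0,n,\mu\bar n)$ with $|n|=|\mu|=1$. By \eqref{eq:cross},
\[ \Ann(Z)=\omega_\mu\oplus\R\,(1,\mu\bar n^2,0,0). \]
So $\Fib_\alpha\setminus c$ is a smooth circle bundle over $\Gr_2(U_0)\setminus\{N\}$, and none of its photons lies in $\mathscr L^\perp$. Near such a photon, $\Fib_\alpha$ is defined by the vanishing of the $t$-coordinate of the line $\omega\cap\mathscr L^\perp$. The vector $\Psi(w)Z$ has $x$-coordinate $0$ and $t$-coordinate $wn$. Hence $\Psi(w)$ is not tangent to $\Fib_\alpha\setminus c$.

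\medskip\noindent\textbf{Step 2: Near $c$.} A photon close to $c$ is a graph over $N$:
\[ x=\re(\bar\lambda n),\qquad t=t_+n+t_-\bar n,\qquad b=b_+n+b_-\bar n. \]
The number $\lambda\in\C$ is a chart on $\Gr_2(U_0)$. By \eqref{eq:cross}, the fiber $\lambda=0$ is the sphere on which $t_-=b_+=0$ and $|t_+|^2+|b_-|^2=1$. So $\lambda$, $t_+$ and $\mu=b_-/|b_-|$ are coordinates near $c=\{\lambda=t_+=0\}$, and $t_-$ is a smooth function of them that vanishes for $\lambda=0$.

The equation of $\Fib_\alpha$ is $t_+=t_-\bar\lambda/\lambda$, where the right side is read as $0$ for $\lambda=0$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $\Fib^\varepsilon$ by replacing this equation with
\[ G:=t_+-\chi(|\lambda|/\varepsilon)\,t_-\bar\lambda/\lambda=0. \]
Both terms transform by $\theta_1/\theta_2$ under $\Tor$. For $|\lambda|\le2\varepsilon$, the real partial derivatives satisfy
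\[ \partial_{t_+}G=\mathrm{Id}+O(\varepsilon),\qquad \partial_\mu G=O(\varepsilon),\qquad \partial_\lambda G=O(1). \]
By the contraction principle, both $\Fib_\alpha$ and $\Fib^\varepsilon$ are graphs $t_+=O(\varepsilon)$ over $(\lambda,\mu)$ in this region, and the second graph is smooth. Linear interpolation between the graphs gives the isotopy.

On $c$, the vector field $\Psi(w)$ has $\dot\lambda=0$ and $\dot t_+=w$. The coefficients $\beta,\delta$ are bounded on $S$. So for $|w|=1$, within distance $O(\varepsilon)$ of $c$, we have $\dot\lambda=O(\varepsilon)$, $\dot t_+=w+O(\varepsilon)$ and $\dot\mu=O(1)$. Therefore $dG(\Psi(w))=w+O(\varepsilon)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M=M(\Fib^\varepsilon)$. By Lemma \ref{lem:smooth}, its developing map is a local diffeomorphism. The isotopy gives an equivariant homotopy between this map and the homeomorphism $\overline M(\Fib_\alpha)\to\Omega_\rho$ of Proposition \ref{prop:fill}. For small $\varepsilon$, the homotopy stays in the open set $\Omega_\rho$ over a compact fundamental domain in $\tS$, and hence everywhere.

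The induced map $M\to\rho(\pi_1S)\backslash\Omega_\rho$ is thus a covering of closed connected manifolds that is homotopic to a homeomorphism. So it is a diffeomorphism, and so is $\dev:\overline M\to\Omega_\rho$. Finally, smooth circle bundles that are topologically isomorphic are smoothly isomorphic. Lemma \ref{lem:top} therefore gives $M\cong Y\times\RP^2$ as smooth bundles over $S$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section, we construct the retraction $\pi:\X\to\tS$ for each root, proving Theorem \ref{thm:E}. We then deduce Theorem \ref{thm:D}. Primes refer to a second polystable $\sigma$-bundle, and $\varphi=\pi\circ f'$.

\subsection{The Retraction for $\beta$-Bundles}

\begin{proof}[Proof of Theorem \ref{thm:E} for $\sigma=\beta$]
By Lemma \ref{lem:graph}, each $U\in\X$ meets $\cH$ in one point $Z$, which depends smoothly on $U$. Let $\pi(U)$ be the point over which $Z$ lies. Then $\pi$ is equivariant and $\pi\circ f=\mathrm{id}$.

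Suppose that $U$ moves with velocity $A$, viewed as a derivation exchanging $U$ and $U^\perp$. The $U^\perp$-component of $\dot Z$ is $AZ$. By Lemma \ref{lem:graph},
\[ 4|d\pi(A)|_g^2\le-q(\dot Z)\le-q(AZ). \]
In particular, $\pi$ is Lipschitz. Now take $U=f'(p')$. In the Frenet frame of the second bundle, $Z=(x,0,n,0)$ with $x^2+|n|^2=1$. By \eqref{eq:A} and Lemma \ref{lem:maxbeta},
\[ -\sum_{w=1,i}q(\Psi'(w)Z)=8x^2+2\big(|\alpha'|^2+1+|\delta'|^2\big)|n|^2\le8. \]
So $|d\varphi(1)|^2+|d\varphi(i)|^2\le2$. This gives $|\mathrm{Jac}\,\varphi|\le1$, with equality only for an isometry.
\end{proof}

\subsection{The Retraction for $\alpha$-Bundles}
Let $H$ be the identity component of the stabilizer of $\mathscr L\oplus T$. Its Lie algebra $\mathfrak h=\mathrm{Lie}(\Tor)\oplus\p_\beta\oplus\p_\delta$ is the sum of the commuting $\mathfrak{sl}_2\R$-subalgebras of the roots $\beta$ and $\delta$. Define
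\[ \mathbb Y=H\exp(\p_\eta)\cdot U_0\subset\X. \]
The orbit $H\cdot U_0$ is totally geodesic, with normal space $\p_\alpha\oplus\p_\eta$ at $U_0$. Its normal exponential map $H\times_\Tor(\p_\alpha\oplus\p_\eta)\to\X$ is a diffeomorphism. Hence $\mathbb Y$ is a closed connected submanifold of codimension two.

Write $\pr_\alpha:\mathfrak g_2'\to\p_\alpha$ for the projection that is orthogonal for the Killing form. The next two lemmas bound this projection from below along $H$-orbits and from above along $K$-orbits.

\begin{lemma}[Expansion]\label{lem:expand}
Every normal plane of $\mathbb Y$ is a $\G$-translate of $\p_\alpha$. At every point of $\mathbb Y$, the normal component of the Killing field $\Psi(w)$ has norm at least $|w|$.
\end{lemma}

\begin{proof}
Consider the point $k\exp(A)\cdot U_0$, with $k\in H$ and $A\in\p_\eta$, and translate it to $U_0$. The tangent space of $\mathbb Y$ becomes the span of $\p_\eta$ and the $\p$-components of $\Ad(e^{-A})\mathfrak h$. The map $\Ad(e^A)$ fixes $\p_\alpha$ pointwise, and $\mathfrak h$ is orthogonal to $\p_\alpha$. So the normal plane becomes $\p_\alpha$.

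The terms $A_\beta(\beta w)$ and $A_\delta(\delta w)$ of $\Psi(w)$ lie in $\mathfrak h$, and so are tangent to $\mathbb Y$. The normal component of $\Psi(w)$ is therefore
\[ \pr_\alpha\big(\Ad(e^{-A}k^{-1})A_\alpha(w)\big)=\pr_\alpha\big(\Ad(k^{-1})A_\alpha(w)\big)=:A_\alpha(aw+a'\bar w). \]
The root spaces of $\pm(\alpha+j\beta)$, for $0\le j\le3$, form the representation $\Sym^3\C^2\otimes\C^2$ of $\mathfrak h$. In it, $E_{-\alpha}$ and $E_\alpha$ are opposite extreme weight vectors. By the Cartan decomposition of $H$, up to multiplication by $\Tor$ on both sides, $k^{-1}$ acts on the two copies of $\C^2$ by
\[ \begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix},\qquad\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix},\qquad r,s\ge0, \]
in unitary weight bases. Hence
\[ |a|-|a'|=\cosh^3r\cosh s-\sinh^3r\sinh s\ \ge\ \cosh^2r\,\cosh(r-s)\ \ge\ 1.\qedhere \]
\end{proof}

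\begin{lemma}[Area Bound]\label{lem:area}
Let $\Psi$ come from a polystable $\alpha$-bundle, and let $k\in K$. The orthogonal projection of $w\mapsto\Psi(w)$ to the plane $\Ad(k)\p_\alpha$ has determinant of modulus at most one. Equality holds only if this map is an isometry.
\end{lemma}

\begin{proof}
By \eqref{eq:rootvectors}, $\Psi(w)=w\phi+\bar w\phi^*$ with $\phi=E_{-\alpha}+\delta E_\delta+\sqrt3\beta E_{-\beta}$. The projected map is $w\mapsto aw+a'\bar w$, where
\[ |a|=|\langle\phi,\Ad(k)E_{-\alpha}\rangle|,\qquad|a'|=|\langle\phi,\Ad(k)E_\alpha\rangle|. \]
Its determinant is $|a|^2-|a'|^2$, so both claims follow if $|a|,|a'|\le1$. The vector $E_\alpha$ lies in the $K$-orbit of $E_{-\alpha}$, so it is enough to bound $|a|$ for all $k$.

The group $K$ is generated by the $\mathrm{SU}(2)$-subgroups of $\alpha+\beta$ and $\alpha+3\beta$, and $\p^\C=\Sym^3\C^2\otimes\C^2$ under them. The vector $E_{-\alpha}$ has extreme weight, and
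\[ \delta=-\alpha+3(\alpha+\beta),\qquad-\beta=-\alpha+2(\alpha+\beta)-(\alpha+3\beta). \]
So $\Ad(k)E_{-\alpha}=v^3\otimes v'$ for unit vectors $v,v'\in\C^2$. Let $(c,s)$ and $(c',s')$ be the moduli of their coordinates. The components of $v^3\otimes v'$ along $E_{-\alpha}$, $E_\delta$ and $E_{-\beta}$ have moduli $c^3c'$, $s^3c'$ and $\sqrt3cs^2s'$. Using Cauchy--Schwarz in $(c',s')$, and then $2|\delta|c^3s^3\le c^4s^2+|\delta|^2c^2s^4$, we find
\begin{align*}
|a|^2&\le(c^3+|\delta|s^3)^2+9|\beta|^2c^2s^4\\
&\le c^6+c^4s^2+(|\delta|^2+9|\beta|^2)c^2s^4+|\delta|^2s^6.
\end{align*}
Put $e=\sqrt{1-|\delta|^2}$. Lemma \ref{lem:maxalpha}(2) gives $|\delta|^2+9|\beta|^2\le3+2\sqrt2e$. Subtracting from $1=(c^2+s^2)^3$,
\[ 1-|a|^2\ \ge\ 2c^4s^2-2\sqrt2e\,c^2s^4+e^2s^6=s^2\big(\sqrt2c^2-es^2\big)^2\ \ge\ 0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E} for $\sigma=\alpha$]
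The set $\overline M(\mathbb Y)$ is a closed connected 8-dimensional submanifold of $\tS\times\X$. Let $(w,A)$ be tangent to it at $(p,U)$. By \eqref{eq:flat}, the component $A^\perp$ of $A$ normal to $\mathbb Y_p$ equals that of the Killing field $-\Psi(w)$. Lemma \ref{lem:expand} gives
\begin{equation}\label{eq:lip}
|w|_g\le|A^\perp|\le|A|.
\end{equation}
So $\dev:\overline M(\mathbb Y)\to\X$ is a local diffeomorphism. The metric it pulls back is bi-Lipschitz to the one induced by $\tS\times\X$, and so is complete. Hence $\dev$ is a covering map, and therefore a diffeomorphism.

Define $\pi(U)$ to be the unique $p$ with $U\in\mathbb Y_p$. This map is smooth, equivariant and $1$-Lipschitz, and $\pi\circ f=\mathrm{id}$. By \eqref{eq:lip}, $d\varphi$ is the projection of $df'$ to a normal plane of some $\mathbb Y_p$, followed by a linear map of norm at most one. In the Frenet frame of the second bundle, that plane is $\Ad(k)\p_\alpha$ for some $k\in K$, by Lemma \ref{lem:expand}. Lemma \ref{lem:area}, applied to $\Psi'$, gives $|\mathrm{Jac}\,\varphi|\le1$. In case of equality, both factors are isometries.
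\end{proof}

\subsection{Comparison of Areas}

\begin{proof}[Proof of Theorem \ref{thm:D}]
After conjugating, both harmonic maps are equivariant under the same representation $\rho$. Then $\varphi=\pi\circ f':\tS'\to\tS$ commutes with $\pi_1S$. It descends to a map $\Sigma'\to\Sigma$ homotopic to the identity, which has degree one. By Theorem \ref{thm:E},
\[ \mathrm{Area}(g)=\int_{\Sigma'}\mathrm{Jac}\,\varphi\ d\mathrm{vol}_{g'}\le\mathrm{Area}(g'). \]
Exchanging the two bundles gives the opposite inequality. So $\mathrm{Jac}\,\varphi\equiv1$, and by the equality case of Theorem \ref{thm:E}, $\varphi$ is an orientation preserving local isometry. It is thus a biholomorphism $\Sigma'\to\Sigma$ homotopic to the identity. On a fixed Riemann surface, the non-abelian Hodge correspondence is injective on isomorphism classes of polystable $\G$-Higgs bundles \cite{GGM09}. Hence the two bundles are isomorphic.
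\end{proof}

\end{document}
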